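\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\op}{\mathsf{op}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\clip}{clip}

\title{Tensor Completion without Condition Numbers or Logarithms}
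\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In tensor completion we see a few random entries of a low-rank tensor and must fill in the rest. Efficient algorithms can complete an $n\times n\times n$ tensor with correlated factors from roughly $n^{3/2}$ entries. However, the known bounds also contain a power of the condition number, several logarithms and a large power of the rank.

We show that $O((\mu rn)^{3/2})$ random entries suffice to exactly complete any $\mu$-incoherent tensor of multilinear rank $r$, provided $\mu r\le n^{\delta}$ for an absolute constant $\delta>0$. The bound has no logarithmic factors and does not depend on the conditioning in any way. Our algorithm runs in nearly linear time, up to factors polynomial in $\mu r$, and is stable under adversarial entrywise noise. Lowering the exponent of $\mu r$ would break the $n^{3/2}$ barrier for tensors of constant rank.
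\end{abstract}

\section{Introduction}

We consider the problem of reconstructing a tensor
\[
T=\sum_{i=1}^r\sigma_i\,x_i\otimes y_i\otimes z_i
\]
from a random sample that contains each entry independently with probability $p$. The factors $x_i,y_i,z_i\in\R^n$ are unit vectors, and $\sigma_1\ge\dots\ge\sigma_r>0$. We want an efficient algorithm that works when the expected number of observations $pn^3$ is small.

Liu and Moitra \cite{LM} gave a nearly linear time algorithm for exact completion that allows the factors to be highly correlated. Suppose that the three factor matrices have $\mu$-incoherent column spans and smallest singular values at least $c$. Their main theorem uses
\begin{equation}\label{eq:LM}
2\left(\frac{\mu r\log n}{c}\cdot\frac{\sigma_1}{\sigma_r}\right)^{300}n^{3/2}
\end{equation}
observations, under the standing assumption that $\mu$, $r$, $1/c$ and $\sigma_1/\sigma_r$ are at most a small power of $n$. Some dependence on $\mu$ and $r$ is unavoidable. The role of the other parameters is less clear. For matrices, nuclear norm minimization is insensitive to conditioning. Matrix completion needs a logarithm so that every row is observed, but here every slice already contains about $\sqrt n$ observations.

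In this paper we replace \eqref{eq:LM} by $O((\mu rn)^{3/2})$.

\subsection{Prior Results}

Barak and Moitra \cite{BM} achieved approximate completion from roughly $n^{3/2}$ entries using the sum-of-squares hierarchy. They also gave evidence that efficient algorithms for the noisy problem cannot improve the exponent $3/2$. Exact completion at this scale is known for orthogonal factors \cite{JO,PS}, nearly orthogonal factors \cite{CLPC} and random factors \cite{KP}. The semidefinite programs in \cite{PS,KP} need only $rn^{3/2}\poly(\log n)$ observations. Their linear dependence on $r$ is better than ours, but it is proved only for those special tensors, with each individual factor incoherent.

For general factors it is natural to work with the multilinear (Tucker) rank, which is at most the number of rank one terms. Let $\kappa$ be the condition number of the unfoldings of $T$, and suppose $\mu=O(1)$ and that $r,\kappa$ are at most a small power of $n$. Xia and Yuan \cite{XY} use $O(r^{7/2}\kappa^4n^{3/2}\log^{7/2}n)$ observations. The best bound we know of is
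\begin{equation}\label{eq:tong}
O\big(r^{5/2}\kappa^3n^{3/2}\log^3n\big),
\end{equation}
due to Tong, Ma, Prater-Bennette, Tripp and Chi \cite{TMPTC}. Their rate of convergence is independent of $\kappa$, but their sample complexity is not. Wang, Chen and Wei \cite{WCW} proved entrywise convergence for a Riemannian gradient method. Zhou and Chen \cite{ZC} removed the condition number from subspace estimation for fully observed unbalanced matrices, and asked for an extension to missing data.

\begin{question}
Can an efficient algorithm complete every incoherent low-rank tensor from roughly $n^{3/2}$ entries, however badly it is conditioned?
\end{question}

Stephan and Zhu \cite{SZ} removed the logarithms for \emph{weak} recovery. They use a non-backtracking walk on wedges, which are pairs of observations in a common fiber. From $O(n^{3/2})$ entries they find vectors correlated with those singular vectors whose singular values exceed a threshold.

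\begin{question}
Do $O(n^{3/2})$ entries suffice for exact completion? If so, how does the constant depend on the rank and the incoherence?
\end{question}

Nearly linear sample complexity is possible for noiseless tensors of rank one \cite{SZ}, and also when the observed positions are chosen by design \cite{LMSZ}. Neither result covers our setting.

\subsection{Our Results}

We answer both questions.

\begin{theorem}[Informal version of Theorem \ref{thm:main}]
There are absolute constants $C,\delta>0$ for which the following holds. Every $\mu$-incoherent $n\times n\times n$ tensor of multilinear rank $r$ with $\mu r\le n^\delta$ can be completed exactly, with high probability, when
\[
p\ge C\left(\frac{\mu r}{n}\right)^{3/2}.
\]
Up to $\poly(\mu r)$ factors, the running time is nearly linear in the number of observations and in the number of bits of accuracy.
\end{theorem}

\noindent This improves on both \eqref{eq:LM} and \eqref{eq:tong}:
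\begin{enumerate}
\item[(1)] There is \textbf{no condition number}, not even inside a logarithm. The factors may be linearly dependent and the $\sigma_i$ are arbitrary.
\item[(2)] There are \textbf{no logarithmic factors}. For constant $\mu$ and $r$ we use $O(n^{3/2})$ observations.
\item[(3)] The \textbf{exponent of the rank is $3/2$}, down from $5/2$. A smaller exponent would break the $n^{3/2}$ barrier at constant rank (Section \ref{sec:padding}).
\item[(4)] The algorithm is \textbf{stable entry by entry}. Adversarial errors in the observations are amplified by at most $\poly(\mu,r,\log n)$.
\end{enumerate}
Our contribution is theoretical. We have not optimized $C$ or $\delta$, the value of $\delta$ that the proof yields is very small, and we report no experiments.

\section{Preliminaries}

\subsection{Model and Assumptions}

\begin{assumption}\label{ass}
The subspaces $V_1,V_2,V_3\subset\R^n$ have dimension at most $r$. The projection of any standard basis vector onto any of them has Euclidean length at most $\sqrt{\mu r/n}$, where $\mu\ge1$. The unknown tensor $T$ lies in $\cV=V_1\otimes V_2\otimes V_3$.
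\end{assumption}

The tensors in \cite{LM} satisfy this assumption, with $V_1,V_2,V_3$ the spans of the factors. We write $K=\mu r$ throughout. The set $S\subset[n]^3$ contains each position independently with probability $p$. The algorithm is given $\mu,r,p$ and the entries of $\wt T=T+N$ on $S$. The noise $N$ may depend on $S$, and is zero in the exact problem.

\subsection{Technical Overview}

\paragraph{Working on the Residual}
The usual spectral initialization \cite{MS} makes an error proportional to the largest singular value, and this error has to be smaller than the least one. We avoid this by never looking for all the directions at once. We keep an estimate $X$, find one rank one tensor correlated with $T-X$, and add it to $X$, as in matching pursuit \cite{MZ}. Stagewise and residual methods have been used against ill-conditioning in matrix completion \cite{HW,JN,KLLST,CLY}.

Drawing a fresh sample in each round would make the sample complexity grow with the number of scales in $T$. We therefore use the same sample in every round, so the residual depends on $S$. We handle this by keeping $T-X$ very close to the fixed space $\cV$, in every entry and relative to its own size. This space has dimension at most $r^3$, which is small enough for a union bound.

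\paragraph{Kronecker Updates as a Cleanup Step}
Adding a rank one term moves $X$ away from $\cV$. To move it back we use the idea of Liu and Moitra \cite{LM} of updating one mode against the full Kronecker product of the other two estimated subspaces. We take a single gradient step for their least squares problem, after discarding singular values far below the current error. Our progress measure is different from theirs. In place of principal angles we track, slice by slice, the part of $X$ lying outside $V_m$. One sweep through the modes makes this part small on average. Each further sweep averages the remaining bad slices over an expander, and after eight sweeps none are left.

\paragraph{A Penalized Wedge Matrix}
The rank one term comes from a graph of wedges, as in \cite{SZ}. For constant $\mu r$ this graph has constant average degree, so its adjacency matrix can have large spurious eigenvalues. We subtract a diagonal penalty modeled on the Bethe Hessian \cite{SKZ}. For a single residual, the analysis uses the non-backtracking bound of \cite{BBK} and the Ihara--Bass formula. Similar uses of that formula appear in \cite{FM,dOT}.

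This bound fails with inverse polynomial probability, which is too often for our union bound. In the spirit of \cite{FO}, we split each test vector into its small and large coordinates. On the small coordinates, martingale concentration reduces the failure probability to $\exp(-n^{1/3})$. The large coordinates touch only a very sparse subgraph, where the penalty dominates for every choice of edge weights.

\subsection{Basic Facts}

From now on \emph{all inner products and contractions are averages}. We use the following notation.
\begin{itemize}
\item For arrays $f,g$ of the same shape, $fg$ is the entrywise product, $\ip{f,g}=\avg(fg)$, $\norm f_2^2=\avg(f^2)$ and $\norm f_1=\avg|f|$. The largest absolute entry is $\norm f_\infty$. The all-ones vector $\one$ is a unit vector.
\item We write $X(u,v,w)=\ip{X,u\otimes v\otimes w}$. A dot leaves a mode uncontracted, so $X(\cdot,v,w)_i=\avg_{j,k}X_{ijk}v_jw_k$. The $i$th slice of $X$ in mode $1$ is $X_i$. For $\phi=(j,k)$ we write $X_{i\phi}=X_{ijk}$.
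\item The unfolding $U_1(X)$ is the linear map $h\mapsto(\ip{X_i,h})_{i\in[n]}$, and $U_2(X),U_3(X)$ are analogous. The squared singular values of each unfolding sum to $\norm X_2^2$. The \emph{rank} of $X$ means the largest rank of an unfolding.
\item $P_m$ is the orthogonal projection onto $V_m$, acting on tensors in mode $m$, and $P=P_1P_2P_3$.
\end{itemize}

\begin{definition}
A space of arrays is \emph{$K'$-flat} if $\norm f_\infty\le\sqrt{K'}\norm f_2$ for all its elements $f$.
\end{definition}

By Cauchy--Schwarz, each $V_m$ is $K$-flat. Let $\cB=\{R\in\cV:\norm{U_1(R)}_\op\le1\}$.

\begin{claim}\label{claim:flat}
\begin{enumerate}
\item[(a)] The tensor product of a $K'$-flat space and a $K''$-flat space is $K'K''$-flat.
\item[(b)] For any $X$, the mode $m$ slices of $P_mX$ have norm at most $\sqrt K\norm{U_m(X)}_\op\le\sqrt K\norm X_2$.
\item[(c)] Every $R\in\cB$ satisfies $\avg_\phi R_{i\phi}^2\le K$, $\avg_iR_{i\phi}^2\le K^2$ and $R_{i\phi}^2\le K^3$.
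\end{enumerate}
\end{claim}
\begin{proof}
For (a), an element $M$ of the product has $M_{jk}^2\le K''\avg_{k'}M_{jk'}^2\le K'K''\norm M_2^2$. For (b), take $m=1$. The number $\ip{(P_1X)_i,h}$ is a coordinate of $P_1U_1(X)h\in V_1$, so it is at most $\sqrt K\norm{U_1(X)}_\op\norm h_2$. This also gives the first bound in (c). For a unit vector $x$, the matrix $R(x,\cdot,\cdot)\in V_2\otimes V_3$ has norm at most $1$, so its entries are at most $K$ in absolute value. Maximizing over $x$ gives the second bound. The third follows from the second because the fiber $(R_{i\phi})_i$ lies in $V_1$.
\end{proof}

\subsection{Choice of Constants}\label{sec:constants}

Fix an absolute constant $\rho\le10^{-3}$ small enough for Lemma \ref{lem:bbk}. By discarding observations at random we may assume that
\begin{equation}\label{eq:p}
p=(2/\rho)(K/n)^{3/2}.
\end{equation}
The symbol $\zeta$ stands for a quantity that is at most $(K\log n)^{O(1)}$ and may change from line to line. When $\zeta$ appears in a hypothesis, the exponents in the conclusion depend only on the exponents in the hypothesis. Each statement is applied a bounded number of times within a round of the algorithm, and the invariant passed between rounds contains no $\zeta$. Thus only finitely many exponents occur.

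Let $\eta=(K\log n)^{-c_*}$. None of the exponents above depends on $c_*$, so we can choose the constant $c_*$ so that $\zeta\sqrt\eta=o(1)$ for every $\zeta$ that occurs. We then set $\delta=1/(15c_*)$. For large $n$ and $K\le n^\delta$ this gives
\[
n^{-1/14}\le\eta,\qquad\zeta\le n^{1/28}.
\]
Finally we take $C\ge\max(2/\rho,c_*+3)$ so large that $Cn^{-3/2}\le1$ forces $n$ to be as large as we need.

\subsection{Sampling Model}

Let $W$ be the tensor equal to $1/p$ on $S$ and $0$ elsewhere, and let $Z=W-1$. The next lemma follows from standard concentration bounds and is proved in Appendix \ref{app:sample}.

\begin{lemma}\label{lem:sample}
With probability $1-O(n^{-11})$ the following statements hold, together with their versions under permutations of the modes.
\begin{enumerate}
\item[(S1)] Every slice of $W$ has average at most $2$.
\item[(S2)] For all vectors $u,v,w$ and all tensors $R$ of rank at most $s$,
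\[
|(ZR)(u,v,w)|\le s^3n^{-1/14}\norm R_\infty\norm u_\infty\norm v_2\norm w_2.
\]
In particular, $|Z(u,v,w)|\le n^{-1/14}\norm u_\infty\norm v_2\norm w_2$.
\item[(S3)] For all $i\in[n]$ and $f,g\in V_2\otimes V_3$, we have $|\ip{Z_i,fg}|\le\eta\norm f_2\norm g_2$.
\end{enumerate}
\end{lemma}

\section{Our Algorithms}

The algorithm maintains an estimate $X$ and a bound $\tau$ on its error. Each round rescales the problem so that this bound is $1$ and calls two subroutines.

\begin{algorithm}[H]
\caption{{\sc Multiscale Tensor Completion}}
\begin{algorithmic}
\State \textbf{Input:} the entries of $\wt T$ on $S$, thinned to the rate \eqref{eq:p}, and an accuracy $\varepsilon>0$
\State $X\gets0$ and $\tau\gets\varepsilon+2\max_{(i,j,k)\in S}|\wt T_{ijk}|$
\While{$2K^{3/2}\tau>\varepsilon$}
\State $X^\dagger\gets\textsc{Wedge Pursuit}(\wt T/\tau,\,X/\tau)$
\State $X\gets\tau\cdot\textsc{Kronecker Cleanup}(\wt T/\tau,\,X^\dagger)$
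\State $\tau\gets(1-\frac1{2000r^2})\tau$
\EndWhile
\State \textbf{Output:} $X$
\end{algorithmic}
\end{algorithm}

\begin{definition}[Wedge matrix]
The multigraph $\cG$ has vertex set $[n]$. It has an edge $e=(\{i,i'\},\phi)$ with \emph{label} $\phi\in[n]^2$ whenever $S$ meets the fiber $[n]\times\{\phi\}$ in exactly the two positions $(i,\phi)$ and $(i',\phi)$. Each possible edge occurs with probability $q=p^2(1-p)^{n-2}$. Let $d=qn^3$.

Given a tensor $R$, assign $e$ the weight $a_e=R_{i\phi}R_{i'\phi}/d$. Let $A$ be the weighted adjacency matrix, with the weights of parallel edges added. Let $D$ be diagonal with $D_{ii}=\sum_{e\ni i}a_e^2$. Define
\[
B(R)=A-\frac2\rho D.
\]
\end{definition}

Both $B(R)$ and $WR$ depend only on the entries of $R$ on $S$. Let $t=r\sqrt K\log n$, and let $\clip(x)$ be $x$ with all entries of magnitude greater than $t$ set to zero.

\begin{algorithm}[H]
\caption{{\sc Wedge Pursuit}$(\wt T,X)$}
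\begin{algorithmic}
\State Let $\wt R=\wt T-X$ and $Y=W\wt R$
\For{$s\in\{1,\frac12,\frac14,\dots\}$ with $s\ge1/(2\sqrt r)$}
\State Find a unit vector $x$ with $\ip{x,B(\wt R/s)x}\ge\lambda_{\max}(B(\wt R/s))-0.05$, and set $u=\clip(x)$
\State Find unit vectors $y,z$ for which $Y(u,y,z)$ is at least half of its maximum
\State Set $v=\clip(y)$, $w=\clip(z)$ and $\alpha=Y(u,v,w)$
\EndFor
\State \textbf{Output:} $X+\alpha\,u\otimes v\otimes w$, for the candidate with the largest $\alpha$
\end{algorithmic}
\end{algorithm}

\begin{definition}[Truncation]\label{def:trunc}
Let $\lambda=1/(r^3\log n)$. Given $X$, let $\wh V_m$ be the span of the left singular vectors of $U_m(X)$ whose singular values exceed $\lambda$. Let $Q_m$ be the orthogonal projection onto $\wh V_m$ in mode $m$. The \emph{truncation} of $X$ is $\ov X=Q_1Q_2Q_3X$.
\end{definition}

\begin{algorithm}[H]
\caption{{\sc Kronecker Cleanup}$(\wt T,X)$}
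\begin{algorithmic}
\For{eight sweeps}
\For{$m=1,2,3$}
\State Compute $Q_1,Q_2,Q_3$ and $\ov X$ from the current $X$
\State $X\gets\ov X+\big(\prod_{m'\ne m}Q_{m'}\big)\big(W(\wt T-\ov X)\big)$
\EndFor
\EndFor
\State \textbf{Output:} the truncation of $X$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
There are absolute constants $C,\delta>0$ such that the following holds. Let $V_1,V_2,V_3$ be as in Assumption \ref{ass} with $\mu r\le n^\delta$, and let $p\ge C(\mu r/n)^{3/2}$. With probability at least $1-n^{-10}$, the sample has the following property.

For every $T\in\cV$, every $\varepsilon>0$ and every $N$ with $\norm N_\infty\le\varepsilon/(\mu r\log n)^C$, {\sc Multiscale Tensor Completion} outputs, in factored form, a tensor $X$ of multilinear rank at most $r$ such that
\[
\max_{i,j,k}|T_{ijk}-X_{ijk}|\le\varepsilon.
\]
It has a randomized implementation that fails with probability at most $n^{-10}$ and uses
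\[
n^{3/2}\poly(\mu,r,\log n)\,L\log L
\]
arithmetic operations, where $L=\log(16+\norm T_\infty/\varepsilon)$.
\end{theorem}

\subsection{Exact Completion}

We use the word exact as in \cite{LM}: one sample suffices for every accuracy. Suppose $N=0$ and the entries of $T$ are ratios of $b$-bit integers. Taking $\varepsilon=2^{-2b-2}$ and rounding an entry of $X$ to the nearest such ratio gives the corresponding entry of $T$. Here $L=O(b)$, and the number of observations does not depend on $b$. In operation counts we follow the usual convention that the singular value decomposition of a $\poly(r)\times\poly(r)$ matrix costs $\poly(r)$.

\subsection{The Exponent of $\mu r$}\label{sec:padding}

Let $T_0$ have side length $n_0$ and satisfy Assumption \ref{ass} with constants $\mu_0,r_0$. Pad it with zeros to side length $n=an_0$. The result satisfies the assumption with $r=r_0$ and $\mu=a\mu_0$. Alternatively, fill the other $a-1$ diagonal blocks with ones. The result then satisfies the assumption with $r=ar_0$ and $\mu=\mu_0$. In both cases we can simulate a sample of the large tensor from a sample of $T_0$ at the same rate.

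Suppose an efficient algorithm worked at rate $p=(\mu r)^{3/2-\gamma}n^{-3/2}\poly(\log n)$ for some $\gamma>0$. Taking $a$ to be a small power of $n_0$, it would complete $T_0$ from $n_0^{3/2-\Omega(1)}$ entries. No such algorithm is known. This is a reduction, and we do not claim an unconditional lower bound.

\section{Outline of Proof of Theorem \ref{thm:main}}

The proof has three parts. The first says that the wedge matrix is reliable for all residuals close to $\cV$ at once. Define $\Gamma(R)_{ii'}=\frac1n\ip{R_i,R_{i'}}$, so that
\[
\ip{x,\Gamma(R)x}=\norm{R(x,\cdot,\cdot)}_2^2,\qquad\norm{\Gamma(R)}_\op=\norm{U_1(R)}_\op^2.
\]

\begin{theorem}\label{thm:wedge}
With probability $1-O(n^{-11})$, for all $R\in\cB$ and all $\wt R$ with $\norm{\wt R-R}_\infty\le4\sqrt{r\eta}$,
\[
B(\wt R)\preceq\Gamma(R)+0.05I,\qquad\lambda_{\max}(B(\wt R))\ge\norm{\Gamma(R)}_\op-0.05,
\]
and the absolute row sums of $B(\wt R)$ are at most $\zeta$.
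\end{theorem}

We prove this in Section \ref{sec:wedge}. Call $S$ \emph{good} if the conclusions of Lemma \ref{lem:sample} and Theorem \ref{thm:wedge} hold. The other two parts are deterministic. In both we assume that $S$ is good, $T\in\cV$ and $\norm N_\infty\le\eta$. Neither assumes any bound on the size of $T$, which is why conditioning plays no role.

\begin{theorem}\label{thm:pursuit}
Suppose $X$ has rank at most $r$, $\norm{T-X}_2\le1$ and $\norm{X-PX}_\infty\le\sqrt\eta$. Then the output $X^\dagger$ of {\sc Wedge Pursuit} has rank at most $r+1$ and satisfies
\[
\norm{T-X^\dagger}_2\le1-\frac1{1000r^2},\qquad\norm{T-X^\dagger}_\infty\le\zeta.
\]
\end{theorem}

\begin{theorem}\label{thm:cleanup}
Suppose $X$ has rank at most $r+1$, $\norm{T-X}_2\le1$ and $\norm{T-X}_\infty\le\zeta$. Then the output $X^+$ of {\sc Kronecker Cleanup} has rank at most $r$ and satisfies
\[
\norm{T-X^+}_2\le\norm{T-X}_2+O(r\lambda),\qquad\norm{X^+-PX^+}_\infty\le\zeta\eta.
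\]
\end{theorem}

These are proved in Sections \ref{sec:pursuit} and \ref{sec:cleanup} respectively.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The sample is good with probability at least $1-n^{-10}$, and this event does not involve $T$, $N$ or $\varepsilon$. We show that on this event the loop maintains
\begin{equation}\label{eq:inv}
\operatorname{rank}X\le r,\qquad\norm{T-X}_2\le\tau,\qquad\norm{X-PX}_\infty\le\sqrt\eta\,\tau.
\end{equation}
By (S3) and (S1), $(1-\eta)\norm T_2^2\le\ip{W,T^2}\le2\max_S T_{ijk}^2$. So $\norm T_2\le2\max_S|T_{ijk}|$, and \eqref{eq:inv} holds initially.

Whenever a round is executed, $\varepsilon<2K^{3/2}\tau$ and hence $\norm N_\infty\le\eta\tau$. We may therefore apply Theorems \ref{thm:pursuit} and \ref{thm:cleanup} to $T/\tau$. Since $r\lambda=o(1/r^2)$ and $\zeta\eta=o(\sqrt\eta)$, they give \eqref{eq:inv} for the new $X$ and $\tau$.

The space $\cV$ is $K^3$-flat, so at termination
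\[
\norm{T-X}_\infty\le\norm{P(T-X)}_\infty+\norm{X-PX}_\infty\le2K^{3/2}\tau\le\varepsilon.
\]
Initially $\tau\le2\norm T_\infty+2\varepsilon$, so there are $O(r^2(L+\log K))$ rounds. Appendix \ref{app:time} shows that each takes $\zeta n^{3/2}\log L$ operations.
\end{proof}

\section{Kronecker Cleanup}\label{sec:cleanup}

Here we prove Theorem \ref{thm:cleanup}. We use the following progress measure.

\begin{definition}
The \emph{leak} of $X$ in mode $m$ is the vector $\ell_m$ whose $i$th entry is the norm $\norm\cdot_2$ of the $i$th mode $m$ slice of $(I-P_m)X$. We call $X$ \emph{tame} if its rank is at most $(r+1)^2$, $\norm{T-X}_2\le2$, and for each $m$ we have $\dim\wh V_m\le r+1$ and $\norm{\ell_m}_\infty\le\zeta$.
\end{definition}

Inequalities between vectors are entrywise.

\subsection{Truncation}

\begin{lemma}\label{lem:trunc}
For any $X$, if $\norm{\ell_m}_2\le\lambda$ then $\dim\wh V_m\le r$. If $X$ is tame, then:
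\begin{enumerate}
\item[(a)] $\norm{X-\ov X}_2\le3(r+1)\lambda$, and the leaks of $\ov X$ are at most those of $X$.
\item[(b)] Every $v\in\wh V_m$ satisfies $|v-P_mv|\le\ell_m\norm v_2/\lambda$. Hence $\wh V_m$ is $\zeta$-flat.
\item[(c)] For every set $M$ of modes, the $(i_1,i_2,i_3)$ entry of $\ov X-(\prod_{m\in M}P_m)\ov X$ has magnitude at most $\zeta\sum_{m\in M}\ell_m(i_m)$. Moreover $\norm{T-\ov X}_\infty\le\zeta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $U_m(X)$ is within $\norm{\ell_m}_2$ in operator norm of $P_mU_m(X)$, which has rank at most $r$. This proves the first sentence.

(a) Each $Q_m$ removes at most $(r+1)^2$ nonzero singular values, all at most $\lambda$. So $\norm{X-Q_mX}_2\le(r+1)\lambda$, and we sum over the modes. Next, $Q_1U_1(X)=U_1(X)\Pi$, where $\Pi$ projects onto the corresponding right singular vectors. Thus each slice of $(I-P_1)\ov X$ is obtained from the same slice of $(I-P_1)X$ by applying $\Pi$ and then $Q_2Q_3$. Both are orthogonal projections. The other modes are the same.

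(b) Take $m=1$ and write $v=U_1(X)h$ with $\norm h_2\le\norm v_2/\lambda$. Then $(v-P_1v)_i=\ip{((I-P_1)X)_i,h}$, which gives the bound. It follows that $\norm v_\infty\le(\sqrt K+\norm{\ell_1}_\infty/\lambda)\norm v_2$.

(c) The difference telescopes into one term for each $m\in M$. That term is $(I-P_m)\ov X$ with some of the other projections $P_{m'}$ applied. By (a), its mode $m$ slice at $i_m$ has norm at most $\ell_m(i_m)$. This slice lies in a product of two spaces of the form $V_{m'}$ or $\wh V_{m'}$. By (b) and Claim \ref{claim:flat}(a), its entries have magnitude at most $\zeta\ell_m(i_m)$. Finally,
\[
\norm{T-\ov X}_\infty\le K^{3/2}\norm{P(T-\ov X)}_2+\norm{\ov X-P\ov X}_\infty\le\zeta.\qedhere
\]
\end{proof}

\subsection{A Single Update}

We state the next lemma for mode $1$. The other modes are symmetric.

\begin{lemma}\label{lem:step}
Let $X$ be tame, let $X'=\ov X+Q_2Q_3(W(\wt T-\ov X))$, and let $\ell_m'$ be the leaks of $X'$. Then:
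\begin{enumerate}
\item[(a)] $\norm{T-X'}_2\le\norm{T-X}_2+O(r\lambda)$.
\item[(b)] $\norm{\ell_1'}_2\le\zeta\eta$.
\item[(c)] $\ell_2'\le\zeta\ell_2$ and $\ell_3'\le\zeta\ell_3$.
\item[(d)] $\ell_1'\le\zeta\big(\eta\one+(W+1)(\cdot,\ell_2,\one)+(W+1)(\cdot,\one,\ell_3)\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R=T-\ov X$. It has rank at most $2r+1$, and Lemma \ref{lem:trunc} gives $\norm R_2\le3$ and $\norm R_\infty\le\zeta$. Since $Q_2Q_3\ov X=\ov X$, we have
\[
X'=Q_2Q_3T+G,\qquad G=Q_2Q_3(ZR+WN).
\]
Take orthonormal bases $\{v_a\}$ of $\wh V_2$ and $\{w_b\}$ of $\wh V_3$. Their entries have magnitude at most $\zeta$. Then
\[
G=\sum_{a,b}g_{ab}\otimes v_a\otimes w_b,\qquad g_{ab}=(ZR)(\cdot,v_a,w_b)+(WN)(\cdot,v_a,w_b).
\]
The first term of $g_{ab}$ has norm at most $\zeta\eta$, by (S2) with the sup norm placed on $v_a$. Every entry of the second term has magnitude at most $\zeta\eta$, by (S1). Therefore $\norm G_2\le\zeta\eta$.

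(a) The tensor $Q_2Q_3T$ is the point closest to $T$ in a subspace containing $\ov X$. So $\norm{T-X'}_2\le\norm{T-\ov X}_2+\zeta\eta$. Now use Lemma \ref{lem:trunc}(a) and $\zeta\eta\le\lambda$.

(b) Since $(I-P_1)T=0$, we have $(I-P_1)X'=(I-P_1)G$.

(c) The increment $F=X'-\ov X=Q_2Q_3R+G$ has $\norm F_2\le4$, and its mode $2$ fibers lie in $\wh V_2$. Apply Lemma \ref{lem:trunc}(b) to each fiber. This shows that the leak of $F$ in mode $2$ is at most $4\ell_2/\lambda$. The leak of $\ov X$ is at most $\ell_2$. Mode $3$ is the same.

(d) By Claim \ref{claim:flat}(b),
\[
\ell_1'(i)\le\norm{G_i}_2+\sqrt K\norm G_2\le\zeta\eta+\sum_{a,b}|(ZR)(\cdot,v_a,w_b)_i|.
\]
Fix $v=v_a$ and $w=w_b$. Put $R^\circ=P_2P_3R$, $v^\circ=P_2v$ and $w^\circ=P_3w$. We have $R-R^\circ=P_2P_3\ov X-\ov X$, so Lemma \ref{lem:trunc}(b,c) gives
\[
|R_{ijk}-R^\circ_{ijk}|\le\zeta(\ell_2(j)+\ell_3(k)),\qquad|v_j-v^\circ_j|\le\zeta\ell_2(j),\qquad|w_k-w^\circ_k|\le\zeta\ell_3(k).
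\]
All six arrays have sup norm at most $\zeta$, and hence
\[
|R_{ijk}v_jw_k-R^\circ_{ijk}v^\circ_jw^\circ_k|\le\zeta(\ell_2(j)+\ell_3(k)).
\]
Both $R^\circ_i$ and $v^\circ\otimes w^\circ$ lie in $V_2\otimes V_3$, so (S3) applies to their product. Using $|Z|\le W+1$ for the remainder, we obtain
\[
|(ZR)(\cdot,v,w)_i|\le\zeta\eta+\zeta\avg_{j,k}\big[(W_{ijk}+1)(\ell_2(j)+\ell_3(k))\big].
\]
Summing over the at most $(r+1)^2$ pairs $(a,b)$ proves (d).
\end{proof}

\subsection{From Most Slices to All Slices}

\begin{proof}[Proof of Theorem \ref{thm:cleanup}]
We first check that all iterates are tame. For the input, $(I-P_m)X=-(I-P_m)(T-X)$, so $\norm{\ell_m}_\infty\le\norm{T-X}_\infty+\sqrt K\le\zeta$.

Consider an update of a tame iterate, say in mode $1$. The result lies in $\R^n\otimes\wh V_2\otimes\wh V_3$, so its unfoldings have ranks at most $(r+1)^2$, $r+1$ and $r+1$. By Lemma \ref{lem:step}(b) and the first sentence of Lemma \ref{lem:trunc}, the new $\wh V_1$ has dimension at most $r$. The new leaks are at most $\zeta$, by Lemma \ref{lem:step}(c,d) and (S1). The error grows by $O(r\lambda)=o(1)$ in each of the $24$ updates, so it stays below $2$. Hence all iterates are tame. Including the final truncation, the total growth in the error is $O(r\lambda)$.

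Say that a leak $\ell$ has \emph{level} $h\ge0$ if
\[
\ell\le\zeta\eta\one+f\qquad\text{for some }f\ge0\text{ with }\norm f_2\le\zeta\eta\,n^{-h/14}.
\]
By Lemma \ref{lem:step}(c), an update in one mode preserves the levels in the other two. By Lemma \ref{lem:step}(b), all three leaks have level $0$ after the first sweep.

Suppose that $\ell_2$ and $\ell_3$ have level $h$ and we update mode $1$. Let $f$ be the vector above for $\ell_2$. The tensor $W+1=Z+2$ is nonnegative and its slices have average at most $3$. Therefore
\[
(W+1)(\cdot,\ell_2,\one)\le(3\zeta\eta+2\norm f_1)\one+|Z(\cdot,f,\one)|.
\]
Here $\norm f_1\le\zeta\eta$, and (S2) gives $\norm{Z(\cdot,f,\one)}_2\le n^{-1/14}\norm f_2$. The same argument applies to $\ell_3$. By Lemma \ref{lem:step}(d), the new leak $\ell_1'$ has level $h+1$.

Thus every sweep after the first raises the smallest level by one, and after eight sweeps all leaks have level $7$. Since $\norm f_\infty\le\sqrt n\norm f_2$, this means $\norm{\ell_m}_\infty\le\zeta\eta\le\lambda$ for every $m$. Lemma \ref{lem:trunc} now shows that the final truncation $X^+$ has rank at most $r$ and that $\norm{X^+-PX^+}_\infty\le\zeta\eta$.
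\end{proof}

\section{The Wedge Matrix}\label{sec:wedge}

Here we prove Theorem \ref{thm:wedge}. This is the only place where the factor $K^{3/2}$ in $p$ is needed. Since $np=o(1)$, \eqref{eq:p} gives
\[
2K^3/\rho^2\le d\le4K^3/\rho^2.
\]
In particular $d\le\zeta$. For $R\in\cB$, Claim \ref{claim:flat}(c) gives $|\Gamma(R)_{ii'}|\le K/n$ and
\begin{equation}\label{eq:weights}
|a_e|\le\frac{K^3}d\le\frac{\rho^2}2,\qquad
q\sum_{e\ni i}a_e^2\le\frac{qn^3K^3}{d^2}\le\frac{\rho^2}2,\qquad
q\sum_{e\ni i,i'}a_e^2\le\frac{qn^2K^4}{d^2}\le\frac{\rho^2K}n.
\end{equation}
These sums are over all possible labeled edges, and $i\ne i'$. The second bound uses $\sum_{i'}R_{i'\phi}^2\le nK^2$ and $\sum_\phi R_{i\phi}^2\le n^2K$. The third uses $R_{i'\phi}^2\le K^3$ in place of the first of these.

Each label contributes at most one edge to $\cG$, and different labels are independent.

\subsection{Sparsity of Small Subgraphs}

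\begin{claim}\label{claim:graph}
With probability $1-O(n^{-11})$, every degree in $\cG$ is at most $\zeta$, and every set of $s\le n^{4/5}$ vertices spans at most $10s$ edges.
\end{claim}
\begin{proof}
Each degree is binomial with mean at most $d$. By Bernstein's inequality, all degrees are at most $2d+100\log n$ with the required probability.

The number of edges inside a fixed set of size $s\ge2$ is binomial with mean at most $ds^2/(2n)$. It is at least $10s$ with probability at most $(ds/n)^{10s}$. A union bound over sets of size $s$ gives $(3d^{10}(s/n)^9)^s$. The base is at most $1/n$ for $s\le n^{4/5}$, and is $O(n^{-8})$ for $s<12$. So the sum over $s\ge2$ is $O(n^{-12})$.
\end{proof}

\subsection{Vectors with Small Coordinates}

Fix $R\in\cB$ and write $\Gamma=\Gamma(R)$. For any set $\cH$ of labeled edges, define $A_\cH$ and $D_\cH$ as we did for $\cG$, and let
\[
\Phi(\cH)=\max\big\{\ip{x,(A_\cH-D_\cH/\rho-\Gamma)x}:\norm x_2\le1,\ \norm x_\infty\le n^{1/8}\big\}.
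\]
Call a function of $\cH$ \emph{stable} if adding or removing one edge changes it by at most $n^{-3/4}$. By the first bound in \eqref{eq:weights}, $\Phi$ is stable. So is $\ip{x,(A_\cH-2D_\cH/\rho)x}$ for any fixed $x$ with $\norm x_\infty\le n^{1/8}$.

\begin{claim}\label{claim:stable}
If $\Psi$ is stable, then $|\Psi(\cG)-\E\Psi(\cG)|\le\rho$ with probability at least $1-\exp(-n^{1/3})$.
\end{claim}
\begin{proof}
Reveal the $n^2$ labels one at a time. Given the past, the next conditional expectation of $\Psi$ is within $n^{-3/4}$ of the value it takes if the next label contributes no edge. That label contributes an edge with probability at most $n^2q$. So each martingale increment has magnitude at most $2n^{-3/4}$ and conditional variance at most $n^2q\cdot n^{-3/2}$. The variances sum to at most $d/\sqrt n$. Now apply Claim \ref{claim:freedman}, using $d\le n^{1/28}$.
\end{proof}

It therefore suffices to bound $\Phi$ with constant probability. We do this by comparing $\cG$ to a graph whose adjacency matrix has independent entries.

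\begin{lemma}\label{lem:median}
With probability at least $1/2$, we have $\Phi(\cG)\le4\rho$.
\end{lemma}
\begin{proof}
Since $n^2q=d/n=o(1)$, there is $q'\in[q,2q]$ with $q'(1-q')^{\binom n2-1}=q$. Let $\cH_0$ contain each possible labeled edge independently with probability $q'$. The edges of $\cH_0$ that share their label with no other edge have exactly the distribution of $\cG$, so we identify them with $\cG$. Let $\cH$ consist of the edges of $\cH_0$ that share their pair of endpoints with no other edge.

The expected size of the symmetric difference of $\cG$ and $\cH$ is at most $n^4q'\cdot2n^2q'\le8d^2$. By Markov's inequality and stability, with probability at least $3/4$,
\begin{equation}\label{eq:couple}
|\Phi(\cG)-\Phi(\cH)|\le32d^2n^{-3/4}=o(1).
\end{equation}

The entries of $A_\cH$ above the diagonal are independent, and each comes from at most one edge. A given edge lies in $\cH$ with probability $q''=q'(1-q')^{n^2-1}\in[(1-2d/n)q,\,q]$. Thus $\E A_\cH$ equals $(q''/q)\Gamma$ off the diagonal and zero on it, and
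\[
\norm{\E A_\cH-\Gamma}_\op\le(2d+K)/n.
\]
By \eqref{eq:weights}, the matrix $H=(A_\cH-\E A_\cH)/\rho$ satisfies the hypotheses of Lemma \ref{lem:bbk}. Also
\[
\rho^2\sum_{i'}H_{ii'}^2\le2(D_\cH)_{ii}+2K^2/n.
\]
Lemma \ref{lem:bbk} therefore gives, with probability $1-o(1)$,
\[
A_\cH\preceq\Gamma+D_\cH/\rho+(3\rho+o(1))I.
\]
In that case $\Phi(\cH)\le3\rho+o(1)$. Combining this with \eqref{eq:couple} completes the proof.
\end{proof}

\subsection{All Vectors and All Residuals}

\begin{proof}[Proof of Theorem \ref{thm:wedge}]
First fix $R\in\cB$. Lemma \ref{lem:median} and Claim \ref{claim:stable} imply $\E\Phi(\cG)\le5\rho$. Let $x_*$ be a unit top eigenvector of $\Gamma$. If $R\neq0$ then $x_*\in V_1$, and if $R=0$ we take $x_*=\one$. In both cases $\norm{x_*}_\infty\le\sqrt K\le n^{1/8}$. The matrix $\E A$ is $\Gamma$ with its diagonal deleted, and $\E D\preceq(\rho^2/2)I$ by \eqref{eq:weights}. So
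\[
\E\ip{x_*,B(R)x_*}\ge\norm\Gamma_\op-K/n-\rho.
\]
By Claim \ref{claim:stable}, with probability at least $1-2\exp(-n^{1/3})$,
\begin{equation}\label{eq:net}
\Phi(\cG)\le6\rho\qquad\text{and}\qquad\lambda_{\max}(B(R))\ge\norm\Gamma_\op-3\rho.
\end{equation}
The set $\cB$ is the unit ball of a norm on a space of dimension at most $r^3$. It contains a $(1/n)$-net in that norm of size at most $(3n)^{r^3}\le\exp(n^{1/28})$. With probability $1-O(n^{-11})$, Claim \ref{claim:graph} holds and \eqref{eq:net} holds at every point of the net. Assume this from now on.

Let $R$ be a point of the net and let $x$ be any unit vector. Let $J=\{i:|x_i|>n^{1/8}\}$, and let $x'$ be $x$ with the coordinates in $J$ set to zero. Then $|J|\le n^{3/4}$ and $\norm{x-x'}_1\le n^{-1/8}$. The slices $R_i$ have norm at most $\sqrt K$, so $\norm{R(x-x',\cdot,\cdot)}_2\le\sqrt Kn^{-1/8}=o(1)$. Together with \eqref{eq:net} this gives
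\begin{equation}\label{eq:light}
\ip{x',Ax'}\le\ip{x,\Gamma x}+\ip{x,Dx}/\rho+6\rho+o(1).
\end{equation}

The edges that touch $J$ lie within a set of at most $\zeta n^{3/4}\le n^{4/5}$ vertices. By Claim \ref{claim:graph}, every subgraph on this set has a vertex of degree at most $20$. Repeatedly remove such a vertex and direct its remaining edges away from it. This orients the edges that touch $J$ so that all out-degrees are at most $20$. For an edge $e$ directed from $i$ to $i'$ we use
\[
2|a_ex_ix_{i'}|\le\rho x_i^2+a_e^2x_{i'}^2/\rho.
\]
Summing over these edges and dividing by $n$ gives
\begin{equation}\label{eq:heavy}
\ip{x,Ax}-\ip{x',Ax'}\le20\rho+\ip{x,Dx}/\rho.
\end{equation}
Adding \eqref{eq:light} and \eqref{eq:heavy}, we conclude that $B(R)\preceq\Gamma(R)+27\rho I$ at every point of the net.

Finally, let $R$ and $\wt R$ be as in the theorem, and let $R'$ be the point of the net closest to $R$. Then $\norm{\Gamma(R)-\Gamma(R')}_\op\le2/n$ and
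\[
\norm{\wt R-R'}_\infty\le4\sqrt{r\eta}+K^{3/2}/n\le\zeta\sqrt\eta.
\]
So the edge weights of $\wt R$ and $R'$ differ by at most $\zeta\sqrt\eta$, as do their squares. All degrees are at most $\zeta$. Hence the absolute row sums of $B(\wt R)$ are at most $\zeta$, and $\norm{B(\wt R)-B(R')}_\op\le\zeta\sqrt\eta=o(1)$. The theorem follows because $27\rho\le0.027$.
\end{proof}

\section{Wedge Pursuit}\label{sec:pursuit}

\begin{proof}[Proof of Theorem \ref{thm:pursuit}]
Let $R=T-X$ and $R^\circ=PR$. Since $R-R^\circ=PX-X$, we have
\[
\norm{R-R^\circ}_\infty\le\sqrt\eta,\qquad\norm{\wt R-R^\circ}_\infty\le2\sqrt\eta.
\]
Also $\norm{R^\circ}_2\le1$. By Claim \ref{claim:flat}, $\norm{R^\circ}_\infty\le K^{3/2}$ and the slices of $R^\circ$ in every mode have norm at most $\sqrt K$.

Write $Y-R^\circ=ZR^\circ+W(\wt R-R^\circ)$. Suppose that $u,v,w$ have norm at most $1$ and $\norm u_\infty\le t$. By (S2), $|(ZR^\circ)(u,v,w)|\le\zeta\eta$ and $W(\one,|v|,|w|)\le2$. Therefore
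\begin{equation}\label{eq:est}
|(Y-R^\circ)(u,v,w)|\le\zeta\sqrt\eta,\qquad|(Y-R)(u,v,w)|\le\zeta\sqrt\eta.
\end{equation}
In particular every candidate has $|\alpha|\le2$, so $\norm{T-X^\dagger}_\infty\le\norm R_\infty+2t^3\le\zeta$. Moreover
\begin{equation}\label{eq:descent}
\norm{T-X^\dagger}_2^2\le\norm R_2^2-2\alpha R(u,v,w)+\alpha^2\le\norm R_2^2-\alpha^2+o(1/r^2).
\end{equation}
If $\norm{R^\circ}_2<1/2$, then $\norm R_2\le1/2+o(1)$ and we are done.

Otherwise $\sigma=\norm{U_1(R^\circ)}_\op$ lies in $[1/(2\sqrt r),1]$, and the algorithm tries some $s$ with $\sigma\le s<2\sigma$. Theorem \ref{thm:wedge} applies to $R^\circ/s$ and $\wt R/s$. For the vector $x$ found at this value of $s$, it gives
\[
\frac{\norm{R^\circ(x,\cdot,\cdot)}_2^2}{s^2}\ge\ip{x,B(\wt R/s)x}-0.05\ge\frac{\sigma^2}{s^2}-0.15\ge0.1.
\]
So $\norm{R^\circ(x,\cdot,\cdot)}_2\ge0.15/\sqrt r$.

Clipping a unit vector removes a vector of $\norm\cdot_1$ norm at most $1/t$. The contraction of $R^\circ$ with the removed vector, in any mode, has norm at most $\sqrt K/t=o(1/r)$. Hence $\norm{R^\circ(u,\cdot,\cdot)}_2\ge0.14/\sqrt r$. This matrix has rank at most $r$, so the maximum of $R^\circ(u,y,z)$ over unit vectors $y,z$ is at least $0.14/r$. By \eqref{eq:est}, the pair found by the algorithm has $R^\circ(u,y,z)\ge(0.07-o(1))/r$. Clipping $y$ and $z$ changes this by $o(1/r)$. Using \eqref{eq:est} once more, this candidate has $\alpha\ge0.05/r$, and so does the one that is chosen. Now \eqref{eq:descent} gives
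\[
\norm{T-X^\dagger}_2^2\le1-\frac{0.002}{r^2}\le\Big(1-\frac1{1000r^2}\Big)^2.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BM} B.~Barak and A.~Moitra. Noisy tensor completion via the sum-of-squares hierarchy. In \emph{COLT}, 2016.
\bibitem{BBK} F.~Benaych-Georges, C.~Bordenave and A.~Knowles. Spectral radii of sparse random matrices. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 2020. arXiv:1704.02945.
\bibitem{CLPC} C.~Cai, G.~Li, H.~V.~Poor and Y.~Chen. Nonconvex low-rank tensor completion from noisy data. In \emph{NeurIPS}, 2019.
\bibitem{CLY} J.-F.~Cai, X.~Lu and J.~You. Near-optimal nonconvex matrix completion. arXiv:2609.17048, 2026.
\bibitem{dOT} T.~d'Orsi and L.~Trevisan. A Ihara--Bass formula for non-Boolean matrices and strong refutations of random CSPs. In \emph{CCC}, 2023.
\bibitem{FM} Z.~Fan and A.~Montanari. How well do local algorithms solve semidefinite programs? In \emph{STOC}, 2017.
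\bibitem{FO} U.~Feige and E.~Ofek. Spectral techniques applied to sparse random graphs. \emph{Random Structures \& Algorithms}, 2005.
\bibitem{Fr} D.~Freedman. On tail probabilities for martingales. \emph{Ann. Probab.}, 1975.
\bibitem{HW} M.~Hardt and M.~Wootters. Fast matrix completion without the condition number. In \emph{COLT}, 2014.
\bibitem{JN} P.~Jain and P.~Netrapalli. Fast exact matrix completion with finite samples. In \emph{COLT}, 2015.
\bibitem{JO} P.~Jain and S.~Oh. Provable tensor factorization with missing data. In \emph{NeurIPS}, 2014.
\bibitem{KLLST} J.~Kelner, J.~Li, A.~Liu, A.~Sidford and K.~Tian. Matrix completion in almost-verification time. In \emph{FOCS}, 2023.
\bibitem{KP} B.~Kivva and A.~Potechin. Exact nuclear norm, completion and decomposition for random overcomplete tensors via degree-4 SOS. arXiv:2011.09416, 2020.
\bibitem{KW} J.~Kuczy\'nski and H.~Wo\'zniakowski. Estimating the largest eigenvalue by the power and Lanczos algorithms with a random start. \emph{SIAM J. Matrix Anal. Appl.}, 1992.
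\bibitem{LM} A.~Liu and A.~Moitra. Tensor completion made practical. In \emph{NeurIPS}, 2020. arXiv:2006.03134.
\bibitem{LMSZ} H.~Luo, A.~Ma, L.~Stephan and Y.~Zhu. Wedge sampling: Efficient tensor completion with nearly-linear sample complexity. In \emph{COLT}, 2026. arXiv:2602.05869.
\bibitem{MZ} S.~Mallat and Z.~Zhang. Matching pursuits with time-frequency dictionaries. \emph{IEEE Trans. Signal Process.}, 1993.
\bibitem{MS} A.~Montanari and N.~Sun. Spectral algorithms for tensor completion. \emph{Comm. Pure Appl. Math.}, 2018.
\bibitem{PS} A.~Potechin and D.~Steurer. Exact tensor completion with sum-of-squares. In \emph{COLT}, 2017.
\bibitem{SKZ} A.~Saade, F.~Krzakala and L.~Zdeborov\'a. Matrix completion from fewer entries: Spectral detectability and rank estimation. In \emph{NeurIPS}, 2015.
\bibitem{SZ} L.~Stephan and Y.~Zhu. A non-backtracking method for long matrix and tensor completion. In \emph{COLT}, 2024. arXiv:2304.02077.
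\bibitem{TMPTC} T.~Tong, C.~Ma, A.~Prater-Bennette, E.~Tripp and Y.~Chi. Scaling and scalability: Provable nonconvex low-rank tensor estimation from incomplete measurements. \emph{JMLR}, 2022. arXiv:2104.14526.
\bibitem{Tr} J.~Tropp. An introduction to matrix concentration inequalities. arXiv:1501.01571, 2015.
\bibitem{WCW} H.~Wang, J.~Chen and K.~Wei. Implicit regularization and entrywise convergence of Riemannian optimization for low Tucker-rank tensor completion. arXiv:2108.07899, 2021.
\bibitem{XY} D.~Xia and M.~Yuan. On polynomial time methods for exact low-rank tensor completion. \emph{Found. Comput. Math.}, 2019.
\bibitem{ZC} Y.~Zhou and Y.~Chen. Deflated HeteroPCA: Overcoming the curse of ill-conditioning in heteroskedastic PCA. arXiv:2303.06198, 2023.
\end{thebibliography}

\appendix

\section{Concentration Inequalities}

\begin{claim}[Freedman \cite{Fr}]\label{claim:freedman}
Let $M$ be a sum of martingale differences of magnitude at most $b$, whose conditional variances always sum to at most $v$. Then
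\[
\Pr[|M|\ge s]\le2\exp\Big(-\frac{s^2}{2v+2bs/3}\Big).
\]
For independent summands this is Bernstein's inequality.
\end{claim}

\begin{claim}[Matrix Bernstein, see \cite{Tr}]\label{claim:mb}
Let $M_a$ be independent mean zero $n\times n$ matrices with $\norm{M_a}_\op\le b$. Suppose $\sum_a\E M_aM_a^T$ and $\sum_a\E M_a^TM_a$ have operator norm at most $v$. Then
\[
\Pr\Big[\Big\lVert\sum_aM_a\Big\rVert_\op\ge s\Big]\le2n\exp\Big(-\frac{s^2}{2v+2bs/3}\Big).
\]
\end{claim}

The non-backtracking matrix of a real symmetric matrix $H$ is indexed by ordered pairs, with entries $\mathsf B_{(i,j),(k,l)}=H_{kl}\mathbf 1_{j=k}\mathbf 1_{i\ne l}$.

\begin{theorem}[{\cite[Theorem 2.5 and Lemma 4.1]{BBK}}]\label{thm:bbk}
There are absolute constants $C_1,c_1>0$ such that the following hold for real symmetric $n\times n$ matrices $H$.
\begin{enumerate}
\item[(a)] Suppose the entries on and above the diagonal are independent with mean zero. Suppose that $\sum_j\E H_{ij}^2\le1$, $\E H_{ij}^2\le\theta/n$ and $|H_{ij}|\le1/\beta$, where $\theta\ge1$ and $1\le\beta\le n^{1/10}\theta^{-1/9}$. Then the spectral radius of $\mathsf B$ is less than $2$ with probability at least $1-C_1n^{3-c_1\beta\log2}$.
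\item[(b)] For $z$ with $z^2\ne H_{ij}^2$ for all $i,j$, let $H(z)_{ij}=zH_{ij}/(z^2-H_{ij}^2)$, and let $M(z)$ be diagonal with $M(z)_{ii}=1+\sum_jH_{ij}^2/(z^2-H_{ij}^2)$. Then $z$ is an eigenvalue of $\mathsf B$ if and only if $M(z)-H(z)$ is singular.
\end{enumerate}
\end{theorem}

The next lemma follows the proof of \cite[Proposition 4.2]{BBK}, but keeps the individual row norms.

\begin{lemma}\label{lem:bbk}
Let $\rho$ be a sufficiently small absolute constant and let $1\le K\le\sqrt n$. Let $H$ be symmetric with zero diagonal and independent mean zero entries above it. Suppose $\sum_j\E H_{ij}^2\le1$, $\E H_{ij}^2\le K/n$ and $|H_{ij}|\le\rho$. Let $\Delta$ be diagonal with $\Delta_{ii}=\sum_jH_{ij}^2$. Then $H\preceq3I+\Delta/2$ with probability $1-o(1)$.
\end{lemma}
\begin{proof}
Apply Theorem \ref{thm:bbk}(a) with $\beta=1/\rho$ and $\theta=K$. For small enough $\rho$, the spectral radius of $\mathsf B$ is less than $2$ with probability $1-o(1)$. By part (b), the symmetric matrix $M(z)-H(z)$ is then nonsingular for all real $z\ge3$. It is continuous in $z$ and tends to $I$ as $z\to\infty$, so it is positive definite at $z=3$. Thus
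\[
3H(3)\preceq3M(3)\preceq3I+\tfrac38\Delta.
\]
The $(i,j)$ entry of $H-3H(3)$ has magnitude $|H_{ij}|^3/(9-H_{ij}^2)\le H_{ij}^2/8$. By diagonal dominance, $H-3H(3)\preceq\Delta/8$. Adding the two bounds proves the lemma.
\end{proof}

\section{Properties of the Sample}\label{app:sample}

\begin{proof}[Proof of Lemma \ref{lem:sample}]
The entries of $Z$ are independent, with mean zero and with magnitude and variance at most $1/p$. Also $pn^2\ge\sqrt n$. Bernstein's inequality and a union bound over the $3n$ slices give (S1).

For (S3), take an orthonormal basis $\{f_a\}$ of $V_2\otimes V_3$. It has at most $r^2$ elements, and $\norm{f_af_b}_\infty\le K^2$. By Bernstein's inequality, with the required probability,
\[
|\ip{Z_i,f_af_b}|=O\big(K^2n^{-1/4}\sqrt{\log n}\big)\qquad\text{for all }i,a,b.
\]
So the bilinear form in (S3) has norm at most $\zeta n^{-1/4}\le\eta$.

For (S2) we start with two simpler bounds. For fixed sign vectors $u,v,w$, Bernstein's inequality gives $\Pr[|Z(u,v,w)|\ge3n^{-1/4}]\le2\exp(-3n)$. Take a union bound over the $8^n$ triples. By multilinearity, for all vectors $u,v,w$,
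\begin{equation}\label{eq:cut}
|Z(u,v,w)|\le3n^{-1/4}\norm u_\infty\norm v_\infty\norm w_\infty.
\end{equation}
Next apply Claim \ref{claim:mb} to $n^{-2}\sum_{i,j,k}Z_{ijk}e_je_k^T$, where $e_j$ are the standard basis vectors. Both parameters in that claim are at most $1/(pn^2)$. With the required probability, for all $v,w$,
\begin{equation}\label{eq:exp}
|Z(\one,v,w)|\le n^{-1/5}\norm v_2\norm w_2.
\end{equation}

Now suppose $\norm u_\infty,\norm v_2,\norm w_2\le1$. Write $v=v'+v''$, where $v''$ consists of the entries of magnitude greater than $n^{1/12}$. Then $\norm{v''}_1\le n^{-1/12}$. Split $w$ in the same way. We have
\[
Z(u,v,w)=Z(u,v',w')+Z(u,v'',w)+Z(u,v',w'').
\]
By \eqref{eq:cut}, the first term has magnitude at most $3n^{-1/12}$. Since $|Z|\le Z+2$, \eqref{eq:exp} gives
\[
|Z(u,v'',w)|\le Z(\one,|v''|,|w|)+2\norm{v''}_1\norm w_1\le n^{-1/5}+2n^{-1/12},
\]
and the third term obeys the same bound. The total is at most $n^{-1/14}$ for large $n$. This proves (S2) for the all-ones tensor.

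To treat a general $R$, we use a standard interpolation basis. Given a subspace of $\R^n$ of dimension $s'$, write a basis as the columns of a matrix, and choose the $s'$ rows $i_1,\dots,i_{s'}$ whose determinant has the largest magnitude. By Cramer's rule there are vectors $f_a$ with $\norm{f_a}_\infty\le1$ such that every $x$ in the subspace equals $\sum_ax_{i_a}f_a$. Doing this in each mode gives
\[
R=\sum_{a,b,c}R_{i_aj_bk_c}\,f_a\otimes g_b\otimes h_c,
\]
with at most $s^3$ terms and all vectors of sup norm at most $1$. Hence
\[
(ZR)(u,v,w)=\sum_{a,b,c}R_{i_aj_bk_c}Z(f_au,g_bv,h_cw),
\]
and we apply the previous bound to each term. The same arguments apply to every ordering of the modes.
\end{proof}

\section{Nearly Linear Time Implementation}\label{app:time}

By (S1), $|S|\le2pn^3\le\zeta n^{3/2}$. We build $\cG$ once by sorting $S$. It has at most $|S|$ edges. Every iterate has rank at most $(r+1)^2$, and we store it as a core tensor and three factor matrices. Evaluating it on $S$ takes $|S|\poly(r)$ operations.

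\subsection{Kronecker Cleanup}

To truncate, we orthonormalize the factor matrices and compute singular value decompositions of the unfoldings of the core. This takes $n\poly(r)$ operations. An update contracts a tensor supported on $S$ with at most $(r+1)^2$ pairs of vectors, which takes $|S|\poly(r)$ operations.

\subsection{Wedge Pursuit}

We use the following guarantee for the power method with a random start \cite{KW}. Given a positive semidefinite $n\times n$ matrix and $\gamma,\xi\in(0,1/2]$, it uses $O(\gamma^{-1}\log(n/(\gamma\xi)))$ matrix-vector products. With probability at least $1-\xi$, it returns a vector whose Rayleigh quotient is at least $1-\gamma$ times the top eigenvalue.

The matrix $B(\wt R/s)$ has $O(|S|+n)$ nonzero entries. For every $s$ that the algorithm tries, $\norm{\wt R/s}_\infty\le\zeta$. The degree bound of Claim \ref{claim:graph}, which is part of the event in the proof of Theorem \ref{thm:wedge}, then bounds the absolute row sums by $\zeta$. We add the largest absolute row sum times the identity and take $\gamma=1/\zeta$ to find $x$. The matrix $M=Y(u,\cdot,\cdot)$ has at most $|S|$ nonzero entries. Running the power method on $M^TM$ with $\gamma=1/2$ gives $z$, and we take $y$ proportional to $Mz$.

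There are at most $\zeta L$ calls in total, and their number is known in advance. Taking $\xi$ to be $n^{-10}$ divided by this number, all calls succeed with probability at least $1-n^{-10}$. Each round then takes $\zeta n^{3/2}\log L$ operations.

\end{document}
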